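# A short proof of the structure theorem for transductions of bounded-degree graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gajarský, Hliněný, Lokshtanov, Obdržálek and Ramanujan characterized the first-order transductions of bounded-degree graph classes. They also showed how to compute a bounded-degree preimage, and deduced that first-order model checking on these classes is fixed-parameter tractable. We give a short, self-contained proof of these statements, including the successor-invariant extension. The construction of the preimage rests on the single inequality $|X||Y|\le \ell|X|+\ell|Y|$. It runs in linear time and improves the original degree bound.

## 1. The theorem

Graphs are finite, simple and nonempty. Labels are unary predicates. Algorithms run on a RAM and receive adjacency lists, and $\|H\|=|V(H)|+|E(H)|$.

For vertices $u,v$ of a graph $H$, put
$$\delta(u,v)=|N(u)\,\triangle\, N(v)|,$$
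where $N$ denotes the open neighbourhood. This is a pseudometric. Below, *distance* and *diameter* always refer to $\delta$.

- $H$ is **$(\ell,q)$-near-covered** if there are at most $q$ vertices, called *centres*, such that every vertex is within distance $\ell$ of a centre.
- $H$ is **$(k_0,p)$-near-uniform** if, for some $k\le k_0$, the relation $\delta(u,v)\le k$ is an equivalence with at most $p$ classes.

A class is near-covered or near-uniform if all its members are, with common parameters.

Let $\psi(x,y)$ be a symmetric, irreflexive first-order (FO) formula and let $G$ be a labelled graph. The **interpretation** $I_\psi(G)$ is the graph on $V(G)$ whose edges are the pairs satisfying $\psi$.

A **transduction** first adds a fixed number of arbitrary labels. It then takes a fixed number $m$ of disjoint copies, gives each copy its own label, and adds the relation $\sim$ of being copies of the same vertex. In this structure, fixed FO formulas define the vertices and edges of the output. A fixed FO sentence may discard the output altogether.

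Let $\mathcal D_d$ be the class of labelled graphs of maximum degree at most $d$.

**Theorem 1** (Gajarský et al. [1]). *For a graph class $\mathcal C$, the following are equivalent.*

- *(a) $\mathcal C$ is near-uniform.*
- *(b) $\mathcal C$ is near-covered.*
- *(c) $\mathcal C\subseteq I_\psi(\mathcal D_d)$ for some $\psi$ and $d$.*
- *(d) $\mathcal C\subseteq\tau(\mathcal D_d)$ for some transduction $\tau$ and some $d$.*

*Moreover, let $\mathcal C$ be $(k_0,p)$-near-uniform. Then:*

- *(e) There is a formula $\psi$, depending only on $k_0$ and $p$, such that from $H\in\mathcal C$ one can compute in polynomial time a graph $G\in\mathcal D_{2k_0p}$ with $H=I_\psi(G)$.*
- *(f) FO model checking and successor-invariant FO model checking are fixed-parameter tractable on $\mathcal C$.*

In (f), a successor relation is a directed path through all the vertices, independent of the edges of the graph. A sentence is successor-invariant if its truth does not depend on the choice of this path.

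Theorem 1 collects Lemma 4.4, Theorems 5.1, 5.5, 6.3 and 6.4, and Corollary 5.6 of the arXiv version of [1]. The NP-hardness example in that paper is a separate result and is not treated here.

### Previous proofs

The main difficulty is to find the bounded-degree graph.

- **The original proof [1]** first converts a near-cover into a near-twin equivalence. It counts triples to show that each vertex of a large class sees almost all or almost none of every large class. Two further arguments make these alternatives consistent within a class and between classes. The logical part uses Gaifman's theorem [10], Seese's algorithm [11], and successor-invariant model checking on classes of bounded expansion [12].
- **Gajarský and Král' [2]** reprove the model-checking result with an iterative algorithm that approximately recovers a degenerate graph after boundedly many complementations.
- **Bonnet et al. [3]** prove a more general model-checking theorem, and describe their proof as much simpler than that of [1]. It uses Gaifman's theorem, the $(p,q)$-theorem and a case analysis. The algorithm tries all vertex sets up to a size that depends on the class.
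- **Braunfeld, Nešetřil, Ossona de Mendez and Siebertz [4]** obtain a structural characterization through the model theory of mutually algebraic structures, building on Laskowski and Terry [5].

Much more general results are now known, with substantially longer proofs. Transductions of bounded-expansion classes can be reversed in time $O(n^4)$, with a preimage of bounded expansion [6]. FO model checking is tractable on all monadically dependent classes [7].

### What is new

We construct the preimage directly from an arbitrary near-cover, in Lemma 2 and Proposition 3. Each vertex uses the neighbourhood of its centre as a prediction of its own. One count shows that these predictions are symmetric outside a bounded set. There, the wrong predictions form an undirected graph of maximum degree at most $\ell$, and this graph is the preimage.

The construction needs no near-twin equivalence, no density dichotomy, no VC-theory and no search over vertex sets. It also gives stronger conclusions than [1].

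- For an $(\ell,q)$-near-covered graph, the preimage has degree at most $\ell$ if the centres are given, and at most $2\ell$ otherwise. The bound obtained by following [1] is exponential in $q$.
- In (e), the bound $2k_0p$ improves to $2k_0$.
- The algorithms in (e) and (f) run in time linear in $\|H\|$.

For the logical part we use an elementary quantifier elimination due to Durand and Grandjean [9], and include its proof. It replaces all three of [10, 11, 12], so no external theorem is needed.

Approximating neighbourhoods by representatives and setting aside boundedly many vertices are ideas from [1, 2]. Both papers also count edges between pairs of sets. A related step, making a nonsymmetric flip pattern symmetric at a small loss, appears for merge-width in [8, Section 7]. Lemma 4 is a shortened form of the merging argument in [1].

## 2. The combinatorial part

**Lemma 2** (symmetry). *Let $V_1,\dots,V_q$ partition $V(H)$, with empty parts allowed, and let $C_1,\dots,C_q\subseteq V(H)$. Write $C(u)=C_i$ for $u\in V_i$. Suppose that $|N(u)\triangle C(u)|\le\ell$ for every $u$. Then there is a set $Z$ of at most $2\ell q^2$ vertices such that*
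$$v\in C(u)\iff u\in C(v)\qquad\text{for all }u,v\notin Z.$$

*Proof.* Fix an ordered pair $(i,j)$. The pairs $(u,v)\in V_i\times V_j$ with $v\in C(u)$ and $u\notin C(v)$ form the product $X\times Y$, where
$$X=V_i\setminus C_j,\qquad Y=V_j\cap C_i.$$
Each $u\in X$ has at most $\ell$ non-neighbours in $Y$, because $Y\subseteq C(u)$. Each $v\in Y$ has at most $\ell$ neighbours in $X$, because $X\cap C(v)=\emptyset$. Every pair is either non-adjacent or adjacent, so
$$|X||Y|\le \ell|X|+\ell|Y|.$$
Hence the smaller of $X$ and $Y$ has at most $2\ell$ elements. Put it into $Z$, and do this for all $q^2$ pairs $(i,j)$. ∎

**Proposition 3** (the preimage). *For all $\ell,q$ there is a quantifier-free formula $\psi_{\ell,q}$ with the following properties. Let $H$ be $(\ell,q)$-near-covered.*

1. *Given $H$ and its centres, one can compute $G\in\mathcal D_\ell$ with $H=I_{\psi_{\ell,q}}(G)$.*
2. *Given $H$ alone, one can compute $G\in\mathcal D_{2\ell}$ with $H=I_{\psi_{2\ell,q}}(G)$.*

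*Both computations take time $O_{\ell,q}(\|H\|)$.*

*Proof.* (1) Assign each vertex to a centre within distance $\ell$. Let $V_i$ be the set of vertices assigned to the $i$th centre, and let $C_i$ be the neighbourhood of that centre. Take $Z$ from Lemma 2.

Define $G$ on $V(H)$ by leaving the vertices of $Z$ isolated and joining distinct $u,v\notin Z$ when
$$v\in N(u)\,\triangle\, C(u).$$
This condition is symmetric by Lemma 2. For each $u$, at most $\ell$ vertices $v$ satisfy it. So $G$ is an undirected graph of maximum degree at most $\ell$.

As labels, use the pairs of sets
$$(V_i\setminus Z,\ C_i\setminus Z)\ \text{ for each } i,\qquad (\{z\},\ N(z))\ \text{ for each } z\in Z.$$
List them as $(A_1,B_1),\dots,(A_r,B_r)$, padding with empty sets so that $r=q+2\ell q^2$. With $\oplus$ denoting exclusive or, put
$$\beta(x,y)=\bigvee_{t=1}^{r}\Big[\big(A_t(x)\wedge B_t(y)\big)\vee\big(A_t(y)\wedge B_t(x)\big)\Big],$$
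$$\psi_{\ell,q}(x,y)\;=\;x\ne y\ \wedge\ \big(E(x,y)\oplus\beta(x,y)\big).$$

Let $u\neq v$. If $u,v\notin Z$, then $\beta(u,v)$ says that $v\in C(u)$, while $E(u,v)$ says that $v\in N(u)\triangle C(u)$. Otherwise $\beta(u,v)$ says that $v\in N(u)$, while $E(u,v)$ is false. In both cases, $G\models\psi_{\ell,q}(u,v)$ exactly when $v\in N(u)$.

(2) Greedily choose a maximal set $S$ of vertices at pairwise distance greater than $2\ell$. No two of them are within distance $\ell$ of the same centre, so $|S|\le q$. By maximality, every vertex is within distance $2\ell$ of $S$. Apply (1) with the centres $S$ and with $2\ell$ in place of $\ell$.

*Running time.* For a fixed vertex $s$, all the distances
$$\delta(u,s)=\deg u+\deg s-2|N(u)\cap N(s)|$$
are found by marking $N(s)$ and scanning the adjacency lists once. We do this for at most $q$ vertices $s$. Each of the sets $X,Y,A_t,B_t$ takes one pass over the vertices. Finally, $|C(u)|\le\deg u+\ell$, so $N(u)\triangle C(u)$ can be listed in time $O(\deg u+\ell+1)$. ∎

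The next lemma is needed only to include (a) among the equivalent conditions.

**Lemma 4.** *Every $(\ell,q)$-near-covered graph is $(2\cdot3^{q-1}\ell,\ q)$-near-uniform.*

*Proof.* Assigning vertices to centres gives a partition into at most $q$ parts, each of diameter at most $k=2\ell$. While two vertices in different parts are at distance at most $k$, merge their parts and triple $k$. By the triangle inequality, all parts still have diameter at most $k$. The process stops after at most $q-1$ merges. At that point, $\delta(u,v)\le k$ holds exactly when $u$ and $v$ lie in the same part. ∎

## 3. The logical part

A **bijective structure** is a finite nonempty set equipped with unary predicates and permutations, where the inverse of each permutation is also named. Every term has one variable and denotes a permutation. Hence every atom involving two different variables $x,y$ can be written as $y=t(x)$ for a term $t$.

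Two kinds of relations can be encoded in such a structure in linear time.

- **A graph of maximum degree at most $d$.** Greedily partition the edges into $2d$ matchings, some possibly empty. Let $g_i$ swap the ends of each edge of the $i$th matching and fix all other vertices. Adjacency is then expressed by $x\ne y\wedge\bigvee_i y=g_i(x)$.
- **A successor relation.** Close the path into a cyclic permutation $g$, and label its last vertex by $L$. The relation is then expressed by $\neg L(x)\wedge y=g(x)$.

We allow the formulas *true* and *false*, which are the empty conjunction and the empty disjunction.

**Lemma 5** (Durand and Grandjean [9]). *There is a computable function $f$ with the following property. Given an FO formula $\varphi(\bar x)$ and an $n$-element bijective structure $M$, one can compute in time $f(|\varphi|)\,n$ a quantifier-free formula $\theta(\bar x)$, of length at most $f(|\varphi|)$, that is equivalent to $\varphi$ on $M$.*

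*Proof.* Write $\forall$ as $\neg\exists\neg$ and eliminate the quantifiers one at a time, innermost first. By passing to disjunctive normal form, it suffices to treat $\exists y$ applied to a conjunction of literals. Literals without $y$ move outside the quantifier.

If a remaining literal is $y=t(x)$, with $x$ a variable other than $y$, substitute $t(x)$ for $y$ and drop the quantifier. Otherwise the formula has the form
$$\exists y\,\big(\alpha(y)\wedge y\ne t_1\wedge\dots\wedge y\ne t_h\big),$$
where $\alpha$ involves only $y$, and the terms $t_i$ do not involve $y$. In one pass over $M$, compute the number $c$ of elements satisfying $\alpha$. The formula fails exactly when all $c$ of these elements occur among the values of $t_1,\dots,t_h$. So on $M$ it is equivalent to
$$\neg\bigvee_{\substack{J\subseteq\{1,\dots,h\}\\ |J|=c}}\Big(\bigwedge_{i\in J}\alpha(t_i)\ \wedge\bigwedge_{\substack{i,j\in J\\ i<j}}t_i\ne t_j\Big).$$
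There are at most $2^h$ disjuncts, whatever the value of $c$. Thus the lengths of all formulas produced, and the number of passes over $M$, are bounded by a computable function of $|\varphi|$. ∎

If $\varphi$ is a sentence, then $\theta$ is a Boolean combination of *true* and *false*. So the lemma also decides whether $M\models\varphi$.

## 4. Proof of Theorem 1

**(a) ⇔ (b).** A $(k_0,p)$-near-uniform graph is $(k_0,p)$-near-covered: take one centre from each class. The converse is Lemma 4.

**(b) ⇒ (c).** This is Proposition 3.

**(c) ⇒ (d).** Choosing labels and applying an interpretation is a special case of a transduction.

**(d) ⇒ (b).** Let $H\in\tau(G)$ with $G\in\mathcal D_d$, and consider the labelled, copied structure in which $H$ is defined. Its binary relations are the edge relation and $\sim$. Apart from the diagonal, these are graphs of maximum degree at most $d$ and $m-1$, respectively. Encode both by permutations.

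By Lemma 5, adjacency between vertices of $H$ is given by a quantifier-free formula $\theta(x,y)$ with at most $a$ atoms, where $a$ depends only on $\tau$ and $d$. Group the vertices of $H$ by the truth values they give to the atoms that involve only $x$. There are at most $2^a$ groups.

Let $u,u'$ lie in the same group, and let $w\in N(u)\triangle N(u')$. Some atom of $\theta$ takes different values at $(u,w)$ and $(u',w)$. This atom must involve both variables, so it has the form $y=t(x)$, and therefore $w\in\{t(u),t(u')\}$. It follows that $\delta(u,u')\le2a$. Taking one centre from each group shows that $H$ is $(2a,2^a)$-near-covered.

**(e).** Every $H\in\mathcal C$ is $(k_0,p)$-near-covered. Proposition 3(2) computes in linear time a graph $G\in\mathcal D_{2k_0}\subseteq\mathcal D_{2k_0p}$ with $H=I_\psi(G)$, where $\psi=\psi_{2k_0,p}$.

**(f).** Given $H\in\mathcal C$ and a sentence $\varphi$, compute $G$ as in (e), and replace each edge atom of $\varphi$ by $\psi$. In the successor-invariant case, also choose any successor relation on $V(G)=V(H)$. Encode $G$ and the successor relation in one bijective structure, rewrite the sentence accordingly, and apply Lemma 5. This decides whether $H\models\varphi$ in time $F(k_0,p,|\varphi|)\,\|H\|$ for a computable function $F$. ∎

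Since transductions compose, condition (d) also shows that near-uniformity is preserved by transductions, which is Corollary 6.5 of [1].
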